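\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}

\def\eps{\varepsilon}
\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\cR{{\cal R}}
\def\cX{{\cal X}}
\def\bS{{\bar S}}
\def\tP{{\tilde P}}
\def\PFA{P_{\rm FA}}
\def\PMD{P_{\rm MD}}

\begin{document}

\title{A Direct Proof of the Optimal Composition Theorem\\ for Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The composition theorem of Kairouz, Oh and Viswanath determines exactly how much
privacy survives $k$ adaptive uses of $(\eps,\delta)$-differentially private
mechanisms. Earlier proofs compare each mechanism with randomized response, by a
simulation or by a change of measure. We give a proof that makes no such
comparison. It rests on one inequality for a pair of nonnegative functions, which
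follows from the definition of privacy by truncation. Applied once per round, this
inequality yields Pascal's recurrence for the weighted error of any test, and the
solution of the recurrence is the optimal bound. The proof uses no densities and no
outside theorem on hypothesis testing. It covers all $\eps\ge0$ and
$\delta\in[0,1]$, arbitrary output spaces, and heterogeneous privacy parameters.
\end{abstract}

\section{Introduction}

Differential privacy limits what the output of a computation can reveal about one
person's record. It is defined relative to a symmetric relation on databases, where
two databases are typically called \emph{neighbors} if they differ in one record.

\begin{definition}[Differential privacy \cite{DMNS06,DKM06}]
Two probability measures $P_0,P_1$ on a measurable space $\cX$ are
\emph{$(\eps,\delta)$-close} if, for every measurable $S\subseteq\cX$,
\begin{equation}\label{eq:dp}
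P_0(S)\le e^\eps P_1(S)+\delta
\qquad\text{and}\qquad
P_1(S)\le e^\eps P_0(S)+\delta .
\end{equation}
A mechanism is \emph{$(\eps,\delta)$-differentially private} if its output
distributions on any two neighbors are $(\eps,\delta)$-close.
\end{definition}

Suppose that an adversary calls $k$ such mechanisms, choosing each after seeing the
previous answers. The answers together are $(k\eps,k\delta)$-differentially private
\cite{DKM06,DL09}. Dwork, Rothblum and Vadhan \cite{DRV10} showed that for small
$\eps$ the first parameter can be brought down to order $\eps\sqrt k+k\eps^2$, up to
a logarithmic factor, at a small cost in the second. Kairouz, Oh and Viswanath
\cite{KOV15} then found the exact guarantee, which is restated below as
Theorem~\ref{thm:main}. They showed that the worst case is a four-valued randomized
response, repeated $k$ times.

The proofs of their theorem known to us follow one of two routes. The first
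\emph{simulates} every private mechanism from randomized response. In \cite{KOV15}
the simulator comes from Blackwell's theorem \cite{Bla53}, as it does in the recent
extension \cite{CNS26}. Murtagh and Vadhan \cite{MV16} construct it explicitly, in
two stages, and Steinke \cite{Ste22} works with a decomposition of the two output
distributions into mixtures. The second route proves a general composition theorem
for \emph{dominated} pairs of distributions, in terms of trade-off functions
\cite[Theorem 3.2]{DRS22} or hockey-stick divergences \cite[Theorem 10]{ZDW22}. The
latter gives the shortest earlier proof that we know, and the closest to ours. One
first upgrades \eqref{eq:dp} to a comparison with randomized response at every
threshold. One then replaces the mechanisms by randomized response through a change
of measure, in which the likelihood ratio of one answer shifts the threshold for the
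others. Finally one computes the divergence of the resulting product.

Our contribution is a proof that needs neither simulation nor domination. We fix a
test and follow its two error probabilities backwards through the rounds, using one
inequality (Theorem~\ref{thm:step}). This is simpler in two respects.
\begin{itemize}
\item There is no reduction. The upper bound never mentions a second mechanism.
Each round invokes the induction hypothesis at just two pairs of weights, fixed in
advance, and the binomial coefficients in the theorem come from adding the two
results. Randomized response appears only as the example showing tightness.

\item There is no machinery. We use no likelihood ratio, Radon--Nikodym derivative,
Hahn decomposition, Neyman--Pearson lemma or convex duality. The privacy assumption
enters once, when \eqref{eq:dp} is integrated over the level sets of a bounded
function. Thus $\delta>0$ needs no separate treatment, and neither do continuous or
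mutually singular distributions.
\end{itemize}

Several ingredients are borrowed. The theorem and the extremal mechanism are from
\cite{KOV15}, the testing viewpoint is from \cite{WZ10,KOV15}, and the heterogeneous
formula is from \cite{MV16}. Carrying all weights through an induction is the idea
behind \cite{DRS22,ZDW22}. Dong, Durfee and Rogers \cite{DDR20} use a round-by-round
recursion for bounded-range mechanisms, after a reduction to randomized response.
Truncating a conditional probability occurs in the proof of basic composition in
\cite[Appendix B]{DR14}. Working with a test's conditional acceptance probabilities
is also familiar from cryptographic product bounds \cite{HR08,Gei22}, which
correspond to $\eps=0$; see \cite{SZ26} for recent work in that line, whose proofs
we have not examined. What we believe to be new is Theorem~\ref{thm:step} and the
proof that it gives. The older routes do yield more than the composition theorem,
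namely a simulator or a rule for general dominating pairs, and we do not recover
those results.

Section~\ref{sec:testing} states the inequality and Section~\ref{sec:composition}
states the composition theorems. The proofs, which rely on none of the cited papers,
are in Sections~\ref{sec:mainproof}--\ref{sec:stepproof}.

\section{Differential Privacy as a Bound on Testing Costs}
\label{sec:testing}

Throughout, $\eps\ge0$ and $\delta\in[0,1]$, all sets and functions are measurable,
and
\[
a=e^\eps,\qquad c=\frac{1-\delta}{1+a}.
\]
Consider testing the null hypothesis $P_0$ against the alternative $P_1$. The test
that rejects on a set $S$, with complement $\bS$, has false alarm probability
$\PFA=P_0(S)$ and missed detection probability $\PMD=P_1(\bS)$. The first inequality
of \eqref{eq:dp} for $\bS$ and the second for $S$ read
\begin{equation}\label{eq:errors}
\PFA+e^\eps\PMD\ge1-\delta
\qquad\text{and}\qquad
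e^\eps\PFA+\PMD\ge1-\delta .
\end{equation}
So $P_0$ and $P_1$ are $(\eps,\delta)$-close exactly when every test obeys
\eqref{eq:errors}, as observed in \cite{WZ10,KOV15}. The \emph{privacy region}
$\cR(\eps,\delta)$ is the set of $(\PMD,\PFA)\in[0,1]^2$ satisfying
\eqref{eq:errors}. Only its part with $\PFA+\PMD\le1$ matters, since the remaining
tests are obtained by reversing decisions.

In a composition, the first answer $z$ does not settle the decision. It leaves the
adversary with an expected cost, say $F(z)$ under the null hypothesis and $G(z)$
under the alternative. We therefore want a version of \eqref{eq:errors} for
arbitrary costs. Write $\E_b$ for expectation under $P_b$.

\begin{thm}[One-round inequality]\label{thm:step}
If $P_0$ and $P_1$ are $(\eps,\delta)$-close, then for all bounded functions
$F,G:\cX\to[0,\infty)$,
\begin{equation}\label{eq:step}
\E_0F+\E_1G\;\ge\;c\,\Big(\inf_{\cX}\,(aF+G)+\inf_{\cX}\,(F+aG)\Big).
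\end{equation}
\end{thm}

The proof is in Section~\ref{sec:stepproof}. Nothing is lost in passing to
\eqref{eq:step}: the choices $(F,G)=(\mathbf 1_S,\,a\mathbf 1_{\bS})$ and
$(F,G)=(a\mathbf 1_S,\,\mathbf 1_{\bS})$ give back \eqref{eq:errors}.

\section{Composition of Private Mechanisms}
\label{sec:composition}

We use the composition experiment of \cite{DRV10,KOV15}. A bit $b$ is hidden from an
adversary, who holds random coins $R$ whose distribution does not depend on $b$. In
round $j=1,\dots,k$, the adversary uses $R$ and the earlier answers to select two
neighboring databases $D^{j,0},D^{j,1}$, a query, and an $(\eps,\delta)$-differentially
private mechanism. The mechanism is run on $D^{j,b}$ with fresh randomness, and the
adversary receives its answer $Z_j$. The \emph{view} is $V^b=(R,Z_1,\dots,Z_k)$.

Formally, round $j$ is a pair of probability kernels from
$(r,z_1,\dots,z_{j-1})$ to a measurable output space, one for each $b$, whose values
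are $(\eps,\delta)$-close at every argument. The law of $V^b$ is obtained by
integrating these kernels in turn. The class of $(\eps,\delta)$-differentially
private mechanisms is \emph{$(\eps',\delta')$-differentially private under $k$-fold
adaptive composition} if the laws of $V^0$ and $V^1$ are $(\eps',\delta')$-close for
every adversary.

\subsection{The optimal privacy region}

The following statement consists of Theorem 3.3 of \cite{KOV15} together with the
accompanying claim that its privacy region is attained.

\begin{thm}[Kairouz, Oh and Viswanath]\label{thm:main}
Let $\eps\ge0$, $\delta\in[0,1]$ and $k\ge1$. For $i=0,1,\dots,\lfloor k/2\rfloor$,
put
\[
\delta_i=\frac{\sum_{\ell=0}^{i-1}\binom k\ell
\big(e^{(k-\ell)\eps}-e^{(k-2i+\ell)\eps}\big)}{(1+e^\eps)^k},
\qquad
\Delta_i=1-(1-\delta)^k(1-\delta_i).
\]
\begin{itemize}
\item[(a)] For every such $i$, the class of $(\eps,\delta)$-differentially private
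mechanisms is $\big((k-2i)\eps,\Delta_i\big)$-differentially private under $k$-fold
adaptive composition.
\item[(b)] There is one $(\eps,\delta)$-differentially private mechanism for whose
$k$-fold nonadaptive composition no $\Delta_i$ can be lowered. Moreover, every point
of $\bigcap_i\cR\big((k-2i)\eps,\Delta_i\big)$ with $\PFA+\PMD\le1$ is the error
pair of a randomized test for this composition.
\end{itemize}
\end{thm}

\subsection{Heterogeneous mechanisms}

The same proof allows the parameters to vary with the round, and it gives the best
$\delta'$ for every $\eps'$. This recovers the formula of
\cite[Theorem 1.5]{MV16}, in the adaptive setting.

\begin{thm}[Murtagh and Vadhan]\label{thm:hetero}
Fix $\eps^{(j)}\ge0$ and $\delta^{(j)}\in[0,1]$, and require the mechanism in round
$j$ to be $(\eps^{(j)},\delta^{(j)})$-differentially private. Put
$a_j=e^{\eps^{(j)}}$ and $c_j=(1-\delta^{(j)})/(1+a_j)$. For $\eps'\ge0$, the least
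$\delta'$ such that the two views of every adversary are $(\eps',\delta')$-close is
$1-W(1,e^{\eps'})$, where
\[
W(u,v)=c_1\cdots c_k\sum_{I\subseteq\{1,\dots,k\}}
\min\Big\{u\prod_{j\notin I}a_j,\;v\prod_{j\in I}a_j\Big\}.
\]
\end{thm}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:mainproof}

For weights $u,v\ge0$, let $W_0(u,v)=\min\{u,v\}$ and
\[
W_k(u,v)=c^k\sum_{\ell=0}^k\binom k\ell\min\{a^{k-\ell}u,\;a^\ell v\}.
\]
This function is symmetric and homogeneous in $(u,v)$, and Pascal's rule gives
\begin{equation}\label{eq:pascal}
W_k(u,v)=c\,\big(W_{k-1}(au,v)+W_{k-1}(u,av)\big).
\end{equation}
At $(u,v)=(1,a^{k-2i})$, the minimum is $a^{k-2i+\ell}$ for $\ell\le i$ and
$a^{k-\ell}$ for $\ell\ge i$. Since $\sum_\ell\binom k\ell a^{k-\ell}=(1+a)^k$, we
get
\begin{equation}\label{eq:value}
W_k(1,a^{k-2i})=W_k(a^{k-2i},1)=c^k(1+a)^k(1-\delta_i)=1-\Delta_i .
\end{equation}
We show that $W_k(u,v)$ is the least possible value of $u\PFA+v\PMD$ after $k$
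rounds. The two halves of the argument are independent of each other.

\subsection{Achievability}
\label{sec:achieve}

We use the example of \cite{KOV15}. On $\{0,1,2,3\}$, let
\[
\tP_0=(\delta,\;ca,\;c,\;0),\qquad \tP_1=(0,\;c,\;ca,\;\delta).
\]
These are $(\eps,\delta)$-close, because $\tP_0\le a\tP_1$ except on an atom of mass
$\delta$, and symmetrically. Fix distinct neighbors $D^0,D^1$. The mechanism that
samples from $\tP_0$ on $D^0$, and from $\tP_1$ on every other database, is then
$(\eps,\delta)$-differentially private. Run it $k$ times on $D^b$.

A string of answers containing a $0$ is impossible under $b=1$, and one containing a
$3$ is impossible under $b=0$. A string in $\{1,2\}^k$ with $\ell$ twos has
probability $c^ka^{k-\ell}$ under $b=0$ and $c^ka^\ell$ under $b=1$. For
$m=0,\dots,k+1$, let the test $T_m$ reject when the string contains a $3$, or lies
in $\{1,2\}^k$ and has at least $m$ twos. Its false alarm and missed detection
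probabilities are
\[
\alpha_m=c^k\sum_{\ell\ge m}\binom k\ell a^{k-\ell},
\qquad
\beta_m=c^k\sum_{\ell<m}\binom k\ell a^{\ell}.
\]
Comparing term by term with the definition of $W_k$, we find that for $0\le j\le k$,
\begin{equation}\label{eq:edge}
\alpha_m+a^{k-2j}\beta_m=W_k(1,a^{k-2j})\qquad\text{for } m=j \text{ and } m=j+1 .
\end{equation}
By \eqref{eq:errors} and \eqref{eq:value}, the case $j=i$ shows that $\Delta_i$
cannot be lowered.

Now let $(\beta,\alpha)$ lie in the intersection in part (b), with
$\alpha+\beta\le1$. By \eqref{eq:value} and homogeneity, the inequalities defining
the intersection say that $\alpha+a^{k-2j}\beta\ge W_k(1,a^{k-2j})$ for
$j=0,\dots,k$. Note that $0=\beta_0\le\dots\le\beta_{k+1}$ and $\alpha_{k+1}=0$. If
$\beta\in[\beta_j,\beta_{j+1}]$, then by \eqref{eq:edge} a mixture of $T_j$ and
$T_{j+1}$ has $\PMD=\beta$ and $\PFA\le\alpha$. If $\beta>\beta_{k+1}$, the same is
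true of a mixture of $T_{k+1}$ and the test that never rejects. On the other hand,
accepting with probability $\beta$ regardless of the answers has $\PMD=\beta$ and
$\PFA=1-\beta\ge\alpha$. A further mixture therefore has error pair exactly
$(\beta,\alpha)$. This proves (b).

\subsection{Converse}
\label{sec:converse}

We claim that for every $k$-round adversary, every set $S$ of views, and all
$u,v\ge0$,
\begin{equation}\label{eq:claim}
u\,\prob(V^0\in S)+v\,\prob(V^1\notin S)\;\ge\;W_k(u,v).
\end{equation}
Part (a) follows by taking $(u,v)=(1,a^{k-2i})$ and $(u,v)=(a^{k-2i},1)$: by
\eqref{eq:value}, these are the two conditions \eqref{eq:errors} for the parameters
$\big((k-2i)\eps,\Delta_i\big)$.

It suffices to prove \eqref{eq:claim} for each fixed value of the coins $R$ and then
average. We induct on $k$. For $k=0$ the view is a constant, so the left side is
either $u$ or $v$.

Let $k\ge1$, and let $P_0,P_1$ be the two distributions of the first answer. Fixing
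the first answer to be $z$ leaves a $(k-1)$-round experiment, with rejection set the
section of $S$ at $z$. Let $\alpha(z)$ and $\beta(z)$ be its false alarm and missed
detection probabilities. They are integrals of the remaining kernels, so they are
defined for every $z$ and are measurable. Put $F=u\alpha$ and $G=v\beta$, so that
the left side of \eqref{eq:claim} is $\E_0F+\E_1G$. The induction hypothesis, with
weights $(au,v)$ and with weights $(u,av)$, gives at every $z$
\[
aF+G\ge W_{k-1}(au,v),\qquad F+aG\ge W_{k-1}(u,av).
\]
By Theorem~\ref{thm:step} and \eqref{eq:pascal},
\[
\E_0F+\E_1G\;\ge\;c\,\big(W_{k-1}(au,v)+W_{k-1}(u,av)\big)\;=\;W_k(u,v).
\]
This proves \eqref{eq:claim}, and with it (a). \qed

\section{Proof of Theorem \ref{thm:hetero}}

Let $W'$ be the analogue of $W$ for rounds $2,\dots,k$; for no rounds it is
$\min\{u,v\}$. Splitting the sum according to whether $1\in I$ gives
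\[
W(u,v)=c_1\big(W'(a_1u,v)+W'(u,a_1v)\big).
\]
With this in place of \eqref{eq:pascal}, the induction of
Section~\ref{sec:converse} shows that $u\PFA+v\PMD\ge W(u,v)$ for every adversary
and test.

For equality, use in round $j$ the mechanism of Section~\ref{sec:achieve} with
parameters $(\eps^{(j)},\delta^{(j)})$, and let $Q_b$ be the law of the string of
answers. The test that rejects when $uQ_0(z)<vQ_1(z)$ has weighted error
$\sum_z\min\{uQ_0(z),vQ_1(z)\}$. Only strings in $\{1,2\}^k$ contribute. Indexing
them by the set $I$ of positions of their twos shows that the sum is $W(u,v)$. Since
$W$ is symmetric, the theorem follows from \eqref{eq:errors}. \qed

\section{Proof of Theorem \ref{thm:step}}
\label{sec:stepproof}

The point $(F,G)$ stays in a wedge cut out by two lines. We locate the corner
$(x,y)$ of the wedge, and show that a shortfall from the corner in either coordinate
is repaid $a$-fold in the other.

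Let $A=\inf(aF+G)$ and $B=\inf(F+aG)$. Since $F,G\ge0$ and $a\ge1$, we have
$A\le aB$ and $B\le aA$. Hence there are $x,y\ge0$ with
\[
ax+y=A,\qquad x+ay=B,
\]
namely $x=\frac{aA-B}{a^2-1}$ and $y=\frac{aB-A}{a^2-1}$, or $x=y=A/2$ if $a=1$.
Define the shortfalls
\[
f=\max\{x-F,\,0\}\in[0,x],\qquad g=\max\{y-G,\,0\}\in[0,y].
\]
We have $F+f\ge x$, and also $F+f\ge F\ge x+a(y-G)$ because $F+aG\ge B$. Together
these give the first of the following inequalities, and the second is symmetric:
\[
F+f\ge x+ag,\qquad G+g\ge y+af .
\]
Integrate the first against $P_0$ and the second against $P_1$, and add:
\[
\E_0F+\E_1G\;\ge\;x+y-(\E_0f-a\,\E_1f)-(\E_1g-a\,\E_0g).
\]
By \eqref{eq:dp},
\[
\E_0f-a\,\E_1f=\int_0^x\big(P_0(f>t)-aP_1(f>t)\big)\,dt\;\le\;\delta x,
\]
and likewise $\E_1g-a\,\E_0g\le\delta y$. Therefore
$\E_0F+\E_1G\ge(1-\delta)(x+y)=c\,(A+B)$. \qed

\end{document}
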